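\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{recollection}[subsection]{Recollection}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
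\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\mult}{mult}

\title{Primitive elements and the wild Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give an elementary proof of the wild Lefschetz theorem of Hu and Teyssier.
It rests on the fact that a Galois cover with bounded ramification has a
primitive element with bounded poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the wild Lefschetz theorem of Hu and
Teyssier \cite{HT} from Bertini's theorem and the ramification theory of
curves.
\medskip

Let $U\subset \bP$ be a smooth connected quasi-projective variety of dimension
at least $2$ over an algebraically closed field $k$ of characteristic $p>0$.
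When $U$ is projective, the fundamental group of a general hyperplane section
surjects onto $\pi_1(U)$ by \cite{SGA2}. For open varieties, this has an
analogue for tame fundamental groups \cite{Dri,EK}, but it fails for the full
group $\pi_1(U)$. One is therefore led to impose a bound on wild ramification.

Let $X$ be a projective compactification of $U$ and let $R$ be an effective
Cartier divisor supported on $D:=X-U$. For a finite local ring $\Lambda$ of
residue characteristic $\ell\neq p$, write $\Loc_{tf}(U,\Lambda)$ for the
category of local systems of free $\Lambda$-modules of finite rank on $U$.

\begin{defin}[{\cite[Definition 1.1]{HT}}]\label{def_R}
A local system $\cL$ on $U$ has \textit{log conductors bounded by $R$} if the
following holds whenever $f:C\to X$ is a $k$-morphism from a smooth curve with
$f(C)\not\subset D$ and $z\in f^{-1}(D)$: for $u>\mult_z(f^*R)$, the $u$-th
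upper ramification group of $C$ at $z$ acts trivially on the pullback of $\cL$.
\end{defin}

Deligne asked whether a single section of $U$ can preserve the monodromy groups
of all $\overline{\bQ}_\ell$-local systems of bounded rank and ramification.
Rank one was treated by Kerz--Saito \cite{KS} and Esnault--Srinivas \cite{ES}.
In arbitrary rank, Hu and Teyssier proved a version with finite coefficients
and finitely many hyperplanes \cite[Theorem 1.4]{HT}. We prove their theorem in
the following form.

\begin{thm}\label{main}
Let $X$ be a projective $k$-scheme of pure dimension $n\geq 2$. Let
$U\subset X$ be a smooth connected open subscheme whose complement $D$ is the
support of an effective Cartier divisor. Fix any closed immersion
$X\hookrightarrow \bP$. Then there is an integer $\gamma\geq 1$ with the
following property. Given a finite local ring $\Lambda$ of residue
characteristic $\ell\neq p$, an integer $r\geq 0$ and an effective Cartier
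divisor $R$ supported on $D$, put
\[
N:=\gamma\cdot |\GL_r(\Lambda)|^{n+1}\cdot(\deg R+1)^n .
\]
There is a dense open subset $V\subset(\bP^\vee)^N$ such that, if
$(H_1,\dots,H_N)\in V$ and if $\cL\in\Loc_{tf}(U,\Lambda)$ has rank $\leq r$
and log conductors bounded by $R$, then at least one of the restrictions
$\cL|_{U\cap H_a}$ has the same monodromy group as $\cL$.
\end{thm}

This is slightly more than is proved in \cite{HT}. There, the embedding is
specially chosen, and $N$ is a polynomial in $|\GL_r(\Lambda)|$ of degree
$\dim\bP\geq 2n+1$.
\medskip

Let us describe the argument. Let $Y\to U$ be the Galois cover defined by the
monodromy representation of $\cL$. A hyperplane preserves the monodromy group
as soon as its preimage in $Y$ is irreducible, and for a given $Y$ this holds
for a general hyperplane by Bertini's theorem. If $Y$ moves in a family with
fewer than $N$ parameters, a dimension count shows that $N$ general hyperplanes
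cannot all fail for the same $Y$. So \textit{it is enough to write down all the
relevant covers with a bounded number of parameters}. This is done by the next
theorem, in which orders of poles are measured by valuations extending those of
the prime divisors of the normalization of $X$.

\begin{thm}[Lemma \ref{R_to_slopes} and Theorem \ref{primitive}]
\label{intro_primitive}
There are a dense affine open subset $\Spec A\subset U$ and an integer $c$,
depending only on $(X,U)$, with the following property. If
$\cL\in\Loc_{tf}(U,\Lambda)$ has log conductors bounded by $R$, then $k(Y)$ is
generated over $k(U)$ by one element which is integral over $A$ and has poles
of order at most $n(\deg R+2c)$.
\end{thm}

To prove it, we expand a function $b$ on $Y$ as
$\sum_\alpha x^\alpha b_\alpha^p$, where $x_1,\dots,x_n$ are étale coordinates
on $\Spec A$. Each $b_\alpha^p$ is obtained from $b$ by multiplying by a
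monomial and differentiating. The bound on ramification says that
differentiating adds a bounded amount to the order of a pole, whereas taking a
$p$-th root divides this order by $p$. Hence generators with large poles can
always be traded for generators with smaller ones.

\subsection*{Linear overview}
In Section \ref{sec_ram}, we turn a bound on ramification along curves into an
estimate for derivations. Section \ref{sec_prim} produces the primitive
element. Section \ref{sec_lef} contains the dimension count, in any
codimension, and the proof of Theorem \ref{main}.

\subsection*{Relation with earlier work}
The proof in \cite{HT} goes through Beilinson's singular support, Saito's
characteristic cycle, Artin vanishing for perverse sheaves and the Betti number
estimates of \cite{HTBetti}. None of these is used here. On the other hand, we
do not recover the bounds of \cite{HT} for characteristic cycles, nor their
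recognition principle, which are uniform in $\Lambda$.

For Artin--Schreier covers, generators with bounded poles are the basis of the
rank one argument in \cite{ES}, and Theorem \ref{intro_primitive} is a
non-abelian counterpart of that step. The maps $b\mapsto b_\alpha$ are Cartier
operators. That they contract poles is the idea of Speyer's proof of Christol's
theorem, developed by Bridy \cite{Bri}. The same phenomenon is used to produce
sections of adjoint bundles, see \cite{Sch}. Making Bertini's theorem uniform
in a family by counting dimensions is a standard device, used for instance by
Benoist \cite{Ben}.

\begin{notation}
The following conventions are in force from now on.
\begin{itemize}\itemsep=0.15cm
\item $k$ is algebraically closed of characteristic $p>0$. Points are closed
unless they are called generic. Curves are irreducible, and irreducible schemes
are non-empty.
\item $X$ is an integral projective $k$-scheme of dimension $n\geq 2$ with
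function field $K$, and $U\subset X$ is a smooth dense open subset. We let
$\nu:\tX\to X$ be the normalization and view $U$ inside $\tX$. The valuation of
$K$ attached to a prime divisor $Z\subset\tX$ is denoted by $v_Z$.
\item A \textit{Galois cover} $Y\to U$ is a connected finite étale Galois
cover. We write $L$ for its function field and $G$ for its group. The
extensions of $v_Z$ to $L$ take their values in $\frac1{|G|}\bZ\cup\{\infty\}$.
A derivation of $K$ and its unique extension to $L$ are denoted by the same
letter.
\item $\deg R$ is the sum of the multiplicities of the cycle $[R]$. We only use
that it is an integer bounding each of them, so the degree of $R$ in $\bP$
would do equally well.
\end{itemize}
\end{notation}

\section{Ramification and derivations}\label{sec_ram}

\begin{recollection}[{\cite[III \S7, IV \S1, IV \S3]{Ser}}]\label{serre}
Let $M=k((s))$ be a finite Galois extension of $k((t))$, with group $I$ of
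order $e$. Let $v$ be the valuation of $M$ with $v(t)=1$, and let
$I=I_0\supset I_1\supset\cdots$ be the lower ramification groups. The different
is generated by $dt/ds$, and Hilbert's formula reads
\[
v(dt/ds)=\frac1e\sum_{i\geq0}(|I_i|-1).
\]
The upper numbering is compatible with quotients. For $j\in\bN$, it satisfies
\[
I^{\varphi(j)}=I_j\quad\text{where}\quad
\varphi(j)=\frac1e\sum_{i=1}^j|I_i| .
\]
For $\lambda\in\bN$, we say that $M$ has \textit{slopes $\leq\lambda$} if
$I^u=1$ for every $u>\lambda$.
\end{recollection}

\begin{lem}\label{local}
If $M$ has slopes $\leq\lambda$, then $v(db/dt)\geq v(b)-\lambda-1$ for every
$b\in M$.
\end{lem}

\begin{proof}
This is clear if $e=1$. Otherwise, let $j$ be the largest integer with
$I_j\neq1$. Then $\varphi(j)\leq\lambda$, so that
\[
v(dt/ds)=\varphi(j)+1-\frac{j+1}{e}\leq\lambda+1-\frac1e .
\]
Since $v(db/ds)\geq v(b)-1/e$, the lemma follows from the chain rule.
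\end{proof}

We will need Definition \ref{def_R} only for curves crossing the boundary
transversally at a general point.

\begin{defin}\label{def_slopes}
Let $\lambda\in\bN$. A Galois cover $Y\to U$ has \textit{generic slopes
$\leq\lambda$} if every prime divisor $Z\subset\tX$ has a dense open subset
$Z^\circ$, along which $Z$ and $\tX$ are smooth, with the following property.
For every locally closed smooth curve $C\subset\tX$ meeting $U$ and transverse
to $Z$ at a point $z\in Z^\circ$, the field extensions of
$\Frac\widehat\cO_{C,z}$ induced by $Y$ have slopes $\leq\lambda$.
\end{defin}

\begin{lem}\label{R_to_slopes}
Suppose that $\cL\in\Loc_{tf}(U,\Lambda)$ has log conductors bounded by $R$.
Then the Galois cover $Y\to U$ defined by the kernel of its monodromy
representation has generic slopes $\leq\deg R$.
\end{lem}

\begin{proof}
If $Z$ meets $U$, we take $Z^\circ\subset U$, and the extensions in question
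are trivial. Otherwise, let $\mu$ be the multiplicity of $Z$ in $\nu^*R$. As
$\nu$ is finite and birational, we have $\nu_*[\nu^*R]=[R]$, whence
$\mu\leq\deg R$. Take $Z^\circ$ disjoint from the other components of $\nu^*R$.
For $(C,z)$ as in Definition \ref{def_slopes}, the pullback of $R$ to $C$ has
multiplicity $\mu$ at $z$. The group $I$ of an extension induced by $Y$ is the
image of the absolute Galois group of $\Frac\widehat\cO_{C,z}$ in the monodromy
group of $\cL$. Hence $I^u=1$ for $u>\mu$.
\end{proof}

\begin{prop}\label{derivation}
Let $Z\subset\tX$ be a prime divisor and let $\partial$ be a $k$-derivation of
$K$. There is $c\in\bN$, depending only on $Z$ and $\partial$, such that
\[
w(\partial b)\geq w(b)-\lambda-c
\]
for every $\lambda\in\bN$, every Galois cover $Y\to U$ with generic slopes
$\leq\lambda$, every extension $w$ of $v_Z$ to $L$ and every $b\in L$.
\end{prop}

\begin{proof}
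We first choose coordinates whose coordinate curves are all transverse to $Z$.
At a point where $Z$ and $\tX$ are smooth, take local parameters
$t,t_2,\dots,t_n$ with $t$ an equation of $Z$, and put
$t_1:=t-t_2-\dots-t_n$. On a suitable open subset $W\subset\tX$ meeting $Z$,
the map $(t_1,\dots,t_n):W\to\bA^n$ is étale, $Z\cap W$ is cut out by
$t=t_1+\dots+t_n$, and $W-Z\subset U$. Put $\theta_i:=\partial/\partial t_i$.
Since $\partial=\sum_i\partial(t_i)\theta_i$ with coefficients
$\partial(t_i)\in K$ independent of $Y$, it suffices to prove that
\begin{equation}\label{eq_theta}
w(\theta_ib)\geq w(b)-\lambda-1 .
\end{equation}
We fix $i$ and may assume that $b$ and $\theta_ib$ are non-zero.

Let $\pi:\tY\to\tX$ be the normalization of $\tX$ in $L$, let $E\subset\tY$ be
the prime divisor corresponding to $w$, and put $d:=|G|$. For
$f\in\{b,\theta_ib\}$, the function $f^d\,t^{-d\,w(f)}$ is a unit at the
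generic point of $E$. Choose a point $y\in E$ at which both of these functions
are units and such that $z:=\pi(y)$ lies in $Z^\circ\cap W$.

Let $C\subset W$ be the smooth curve through $z$ on which the $t_j$, $j\neq i$,
are constant. Then $t|_C=t_i-t_i(z)$ is a uniformizer at $z$, so $C$ is
transverse to $Z$. Near $y$, the scheme $\pi^{-1}(C)$ is defined by $n-1$
equations. It therefore contains an integral curve $\Gamma$ through $y$, and
$\Gamma$ dominates $C$ because $\pi$ is finite. Let $M$ be the completion of
$k(\Gamma)$ at a place centered at $y$, with valuation $v$ normalized by
$v(t)=1$. It is one of the extensions of $\Frac\widehat\cO_{C,z}=k((t))$
induced by $Y$, so it has slopes $\leq\lambda$.

By the choice of $y$, the functions $b$ and $\theta_ib$ are units at the
generic point of $\Gamma$, and
\[
v(b|_\Gamma)=w(b),\qquad v\big((\theta_ib)|_\Gamma\big)=w(\theta_ib).
\]
At this generic point, $\tY$ is étale over $\bA^n$ and
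$db=\sum_j(\theta_jb)\,dt_j$. On $\Gamma$ we have $dt_i=dt$ and $dt_j=0$ for
$j\neq i$. Thus $(\theta_ib)|_\Gamma=d(b|_\Gamma)/dt$, and \eqref{eq_theta}
follows from Lemma \ref{local}.
\end{proof}

\section{Primitive elements with bounded poles}\label{sec_prim}

\begin{construction}\label{height}
Fix a dense affine open subset $\Spec A\subset U$ with an étale map
$(x_1,\dots,x_n):\Spec A\to\bA^n$, and put
$\partial_i:=\partial/\partial x_i$. Let $Z_1,\dots,Z_s$ be the prime divisors
of $\tX$ disjoint from $\Spec A$.

For a Galois cover $Y\to U$, let $\Spec B\subset Y$ be the preimage of
$\Spec A$. Thus $B$ is the integral closure of $A$ in $L$. Being étale over
$k[x_1,\dots,x_n]$, it is stable under the $\partial_i$. Define the
\textit{pole order} of $b\in B$ by
\[
h(b):=\max_w\,\max(0,-w(b))\ \in\ \tfrac1{|G|}\bN ,
\]
where $w$ runs over the extensions of $v_{Z_1},\dots,v_{Z_s}$ to $L$. The
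function $h$ is $G$-invariant, vanishes on $k$ and satisfies
\[
h(b+b')\leq\max(h(b),h(b')),\qquad h(bb')\leq h(b)+h(b'),\qquad
h(b^p)=p\,h(b).
\]
Its restriction to $A$ does not depend on $Y$. Applying Proposition
\ref{derivation} to the finitely many pairs $(Z_j,\partial_i)$, we fix an
integer $c\geq1$ such that, for every $\lambda$ and every Galois cover with
generic slopes $\leq\lambda$, we have
\begin{equation}\label{eq_c}
h(x_ib)\leq h(b)+c\quad\text{and}\quad h(\partial_ib)\leq h(b)+\lambda+c
\end{equation}
for all $b\in B$ and $1\leq i\leq n$.
\end{construction}

\begin{thm}\label{primitive}
Let $Y\to U$ be a Galois cover with generic slopes $\leq\lambda$ and put
$m:=n(\lambda+2c)$. Then $L=K(b)$ for some $b\in B$ with $h(b)\leq m$.
\end{thm}

\begin{proof}
We have to find an element with trivial stabilizer in the $k$-vector space
$B_m:=\{b\in B\mid h(b)\leq m\}$. Since $k$ is infinite, $B_m$ is not a finite
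union of proper subspaces. So it is enough to show that each $g\in G-\{1\}$
acts non-trivially on $B_m$.

Among the elements of $B$ not fixed by $g$, choose $b$ with $h(b)$ minimal.
The $x_i$ form a separating transcendence basis of $L$ over the perfect field
$k$, hence a $p$-basis of $L$. Thus
\[
b=\sum_{\alpha\in\{0,\dots,p-1\}^n}x^\alpha\,b_\alpha^p
\qquad\text{with } b_\alpha\in L .
\]
For $0\leq a\leq2p-2$, the derivative $\partial_i^{p-1}(x_i^a)$ equals $-1$ if
$a=p-1$ and $0$ otherwise. As the $\partial_i$ are $L^p$-linear, this gives
\[
b_\alpha^p=(-1)^n\,\partial_1^{p-1}\cdots\partial_n^{p-1}
\big(x_1^{p-1-\alpha_1}\cdots x_n^{p-1-\alpha_n}\,b\big).
\]
In particular $b_\alpha^p\in B$, so $b_\alpha\in B$ because $B$ is normal. The
right-hand side involves $n(p-1)$ derivations and at most $n(p-1)$
multiplications by a coordinate. Hence \eqref{eq_c} yields
\[
p\,h(b_\alpha)\leq h(b)+(p-1)m .
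\]
Since $g$ fixes the $x_i$ and moves $b$, it moves some $b_\alpha$. For this
$\alpha$, minimality gives $h(b)\leq h(b_\alpha)$. Therefore
$p\,h(b)\leq h(b)+(p-1)m$, that is, $b\in B_m$.
\end{proof}

\section{The wild Lefschetz theorem}\label{sec_lef}

Fix a closed immersion $X\hookrightarrow\bP$ and an integer $1\leq q\leq n-1$.
Let $\bG$ be the Grassmannian of linear subspaces of codimension $q$ in $\bP$.
For a scheme $Y$ over $\bP$ and $H\in\bG$, we put $Y_H:=Y\times_\bP H$.

\begin{recollection}\label{bertini}
We use two classical facts.
\begin{enumerate}\itemsep=0.15cm
\item (Bertini, \cite[Théorème 6.10, Corollaire 6.11]{Jou}) Let $Y$ be an
irreducible $k$-scheme of finite type and let $Y\to\bP$ be a morphism whose
image has dimension $>q$. Then $Y_H$ is irreducible for all $H$ in a dense open
subset of $\bG$.
\item (\cite[Théorème 9.7.7]{EGA}) For a morphism between $k$-schemes of finite
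type, the locus in the target over which the fibre is geometrically irreducible
is constructible.
\end{enumerate}
\end{recollection}

\begin{lem}\label{count}
Let $S$ be a $k$-scheme of finite type and let $\mathcal Y\to S\times U$ be an
étale morphism of finite type. For $N>\dim S$, there is a dense open subset
$V\subset\bG^N$ with the following property: if $(H_1,\dots,H_N)\in V$ and if
the fibre $\mathcal Y_\sigma$ at $\sigma\in S$ is irreducible, then one of the
$(\mathcal Y_\sigma)_{H_a}$ is irreducible.
\end{lem}

\begin{proof}
Let $\Sigma\subset S\times\bG^N$ be the locus of $(\sigma,H_1,\dots,H_N)$ such
that $\mathcal Y_\sigma$ is irreducible but none of the
$(\mathcal Y_\sigma)_{H_a}$ is. It is constructible by \ref{bertini}(2). An
irreducible $\mathcal Y_\sigma$ has open image in $U$, of dimension $n>q$. So
by \ref{bertini}(1), each fibre of $\Sigma\to S$ lies in the $N$-th power of a
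proper closed subset of $\bG$. Hence
\[
\dim\Sigma\leq\dim S+N(\dim\bG-1)<\dim\bG^N .
\]
We take for $V$ the complement of the closure of the image of $\Sigma$ in
$\bG^N$.
\end{proof}

\begin{thm}\label{covers}
There is an integer $\gamma\geq1$, depending only on $(X,U)$, such that the
following holds. Let $d\geq1$ and $\lambda\geq0$ be integers and put
$N:=\gamma\,d^{n+1}(\lambda+1)^n$. There is a dense open subset
$V\subset\bG^N$ such that for every $(H_1,\dots,H_N)\in V$:
\begin{enumerate}\itemsep=0.15cm
\item all the $U\cap H_a$ are irreducible;
\item for every Galois cover $Y\to U$ of degree $\leq d$ with generic slopes
$\leq\lambda$, one of the $Y_{H_a}$ is irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
We use Construction \ref{height} and put $m:=n(\lambda+2c)$. For $j\in\bN$, let
\[
A_j:=\{f\in A\mid h(f)\leq j\}=H^0\big(\tX,\cO(jZ_1+\dots+jZ_s)\big).
\]
As $Z_1+\dots+Z_s$ is contained in an effective ample Cartier divisor, we have
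$\dim_kA_j=O(j^n)$. Let $S$ be the space of monic polynomials $F(T)$ of degree
between $1$ and $d$ with coefficients in $A_{dm}$. It is a disjoint union of
$d$ affine spaces, and $\dim S=d\cdot\dim_kA_{dm}$. We can thus choose $\gamma$
independently of $d$ and $\lambda$ so that $\dim S<N$.

Let $\mathcal Y\subset S\times\Spec A\times\bA^1$ be the locally closed
subscheme defined by
\[
F(T)=0,\qquad \disc(F)\neq0 .
\]
It is étale over $S\times U$. Let $V$ be given by Lemma \ref{count}. By
\ref{bertini}(1) applied to $U$, we may shrink $V$ so that (1) holds.

Let $(H_1,\dots,H_N)\in V$ and let $Y$ be as in (2). Take $b$ as in Theorem
\ref{primitive}. Its minimal polynomial $F=\prod_{g\in G}(T-gb)$ has
coefficients in $A_{dm}$, so $F\in S$. Its discriminant $\delta\in A$ is
non-zero. The algebra $A[1/\delta][T]/(F)$ is finite étale over $A[1/\delta]$
with generic fibre $L$, hence equal to the integral closure $B[1/\delta]$. In
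other words, $\mathcal Y_F$ is the preimage in $Y$ of
$U':=\Spec A[1/\delta]$. In particular it is irreducible, and so
$(\mathcal Y_F)_{H_a}$ is irreducible for some $a$.

It follows that $U'\cap H_a$ is non-empty, hence dense in $U\cap H_a$ by (1).
The étale map $Y_{H_a}\to U\cap H_a$ is open, so the preimage
$(\mathcal Y_F)_{H_a}$ of $U'\cap H_a$ is dense in $Y_{H_a}$. Thus $Y_{H_a}$ is
irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complement of an effective Cartier divisor is schematically dense. Since
$U$ is integral, so is $X$, and the above results apply. Take $\gamma$ and $V$
as in Theorem \ref{covers} for
\[
q=1,\qquad d=|\GL_r(\Lambda)|,\qquad\lambda=\deg R .
\]
Let $(H_1,\dots,H_N)\in V$ and let $\cL\in\Loc_{tf}(U,\Lambda)$ have rank
$\leq r$ and log conductors bounded by $R$. Its monodromy group $G$ embeds in
$\GL_r(\Lambda)$. The corresponding Galois cover $Y\to U$ thus has degree
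$\leq d$, and it has generic slopes $\leq\lambda$ by Lemma \ref{R_to_slopes}.
Hence the $G$-torsor $Y_{H_a}\to U\cap H_a$ is connected for some $a$. This
means that $\pi_1(U\cap H_a)\to G$ is surjective, as required.
\end{proof}

\begin{rem}
Taking $q>1$ in this proof gives Theorem \ref{main}, with the same $N$, for
linear sections of any codimension $q\leq n-1$, and in particular for curves.
\end{rem}

\end{document}
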